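\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\h}{\hbar}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{A Pascal Rule, Quantum Toda Lattices\\ and Mirrors of Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf 0. Introduction.} The quantum Toda lattice of $n+1$ particles has the
Hamiltonian
\[ H=\frac{\h^2}{2}\sum_{k=0}^n\frac{\p^2}{\p t_k^2}-\sum_{k=1}^n q_k,
\qquad q_k=e^{t_k-t_{k-1}}, \]
and conservation laws $D_0,\dots,D_n$. The main theorem of Givental's paper
\cite{G} (Theorem 2, there and here) says that certain stationary phase
integrals in $N=n(n+1)/2$ variables solve the system $D_0S=\dots=D_nS=0$.

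We prove this theorem without ever differentiating the integrand twice. The
operators $D_m$ are built by a three-term recurrence. We define amplitudes
by a rule like that of Pascal's triangle and check that their integrals obey
the same recurrence. The last amplitude is a constant, and this is the
theorem. There is no induction on the number of particles, and no matrix
identity, intertwining operator or representation theory is needed. The
amplitudes themselves are known: Rietsch \cite{R} used them to study the
critical points of the phase function. Our observation is that they solve the
quantum problem with no corrections in $\h$.

The whole proof is in Section 2, which takes only formula (1) from Section 1.
Sections 3 and 4 derive the mirror theorem for flag manifolds from it, with
one explicit cycle in place of Morse theory. Earlier proofs are discussed at
the end.

\bigskip

{\bf 1. The Toda operators.} Fix a number $\h\neq 0$. Put
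$\hat p_k=\h\,\p/\p t_k$ and $q_0=q_{n+1}=0$. By definition,
$\la^{n+1}+D_0\la^n+\dots+D_n$ is the determinant of the tridiagonal matrix
with $\la+\hat p_0,\dots,\la+\hat p_n$ on the diagonal, $q_1,\dots,q_n$ above
it and $-1$ below it. (The factors in each term of the determinant commute.)
Equivalently, it is the last member $\D_{n+1}$ of the sequence
\begin{equation}
\D_{-1}=0,\quad \D_0=1,\quad
\D_{k+1}=(\la+\hat p_k)\D_k+q_k\D_{k-1}\qquad (0\le k\le n).
\end{equation}
The following known facts will not be used until Section 3.

\medskip

{\bf Theorem 1.} {\em The operators $D_m$ commute with $H$. On a connected
open set the system $D_0S=\dots=D_nS=0$ has at most $(n+1)!$ linearly
independent holomorphic solutions.}

{\em Proof.} We have $[H,\hat p_k]=\h(q_k-q_{k+1})$ and
$[H,q_k]=\h(\hat p_kq_k-q_k\hat p_{k-1})$. The formula
$[H,\D_k]=-\h q_k\D_{k-1}$ thus holds for $k=0,1$. If it holds for $k-1$ and
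$k$, then
\[ [H,\D_{k+1}]=-\h q_{k+1}\D_k+
\h q_k\bigl(\D_k-(\la+\hat p_{k-1})\D_{k-1}-q_{k-1}\D_{k-2}\bigr), \]
and the last term vanishes by (1). So it holds for all $k$, and
$[H,\D_{n+1}]=0$.

The highest order part of $D_m$ is the elementary symmetric polynomial
$\sigma_{m+1}(\hat p)$. Choose $(n+1)!$ monomials forming a basis of
$\CC[p_0,\dots,p_n]/(\sigma_1,\dots,\sigma_{n+1})$. By induction on the
order, all derivatives of a solution at a point are determined by the
derivatives corresponding to these monomials. $\square$

\bigskip

{\bf 2. The integrals and their amplitudes.} Place a variable $T_{ij}$ in row
$i$ and column $j$ of the triangle $0\le j\le i\le n$, with $T_{kk}=t_k$ on
the diagonal. Join neighboring vertices by edges directed down and to the
right. The two edges which end at $(i,j)$ carry the {\em edge variables}
\[ u_{ij}=e^{T_{ij}-T_{i-1,j}}\ \ (0\le j<i\le n),\qquad
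   v_{ij}=e^{T_{ij}-T_{i,j-1}}\ \ (1\le j\le i\le n). \]
For $n=2$ the picture is
\[ \begin{array}{ccccc}
t_0 & & & & \\
\llap{$\scriptstyle u_{10}$}\downarrow & & & & \\
T_{10} & \xrightarrow{\ v_{11}\ } & t_1 & & \\
\llap{$\scriptstyle u_{20}$}\downarrow & &
\llap{$\scriptstyle u_{21}$}\downarrow & & \\
T_{20} & \xrightarrow{\ v_{21}\ } & T_{21} & \xrightarrow{\ v_{22}\ } & t_2
\end{array} \]
Any symbol whose indices are out of range is understood to be zero. The phase
function $\calf$ is the sum of all the edge variables. Directly from the
definitions,
\begin{equation}
\frac{\p\calf}{\p T_{ij}}=u_{ij}+v_{ij}-u_{i+1,j}-v_{i,j+1},\qquad
v_{ij}u_{i,j-1}=\begin{cases} u_{ij}v_{i-1,j}, & j<i,\\ q_i, & j=i.\end{cases}
\end{equation}

The stationary phase integrals are
\[ S_\Gamma(t)=\int_\Gamma e^{\calf/\h}\,\omega,\qquad
\omega=\bigwedge_{j<i}dT_{ij}. \]
Here $\Gamma$ is any $N$-cycle, compact or not, in the torus with coordinates
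$e^{T_{ij}}$, $j<i$, along which $e^{\calf/\h}$ decays rapidly at infinity.
It is carried along with $t$ by the Gauss--Manin connection. As in \cite{G},
we use two standard properties of such integrals. They can be differentiated
in $t$ under the integral sign, and by Stokes' formula the {\em total
derivatives}
\[ \frac{\p}{\p T_{ij}}\bigl(g\,e^{\calf/\h}\bigr),\qquad j<i, \]
integrate to zero. The {\em amplitude} $g$ may be any polynomial in $\la$ and
the edge variables.

\medskip

{\bf Theorem 2} (\cite{G}). {\em For every $\Gamma$ we have
$D_0S_\Gamma=\dots=D_nS_\Gamma=0$.}

{\em Proof.} Define amplitudes $P_{ij}$, $0\le j\le i\le n+1$, by the Pascal
rule
\begin{equation}
P_{i0}=1,\qquad P_{i,j+1}=\la P_{ij}-u_{ij}P_{i-1,j}\qquad (j<i).
\end{equation}
There are no edges in row $n+1$, so $P_{n+1,n+1}=\la^{n+1}$. Also, $P_{ij}$
involves only the columns to the left of column $j$, so
\begin{equation}
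P_{ij}\,\frac{\p\calf}{\p T_{ij}}\,e^{\calf/\h}
=\h\,\frac{\p}{\p T_{ij}}\bigl(P_{ij}\,e^{\calf/\h}\bigr).
\end{equation}
Write $f\equiv_j g$ if $(f-g)e^{\calf/\h}$ is a sum of total derivatives with
respect to variables to the left of column $j$. Such a congruence can be
multiplied by $\la$ or by $u_{ij}$, since neither depends on those variables.

We claim that the horizontal edges give a second Pascal rule:
\begin{equation}
P_{i+1,j}\equiv_j P_{ij}+v_{ij}P_{i,j-1}\qquad (0\le j\le i\le n).
\end{equation}
For $j=0$ it reads $1=1$. Assume it in column $j$. Then (3), (5) and again
(3) give, for $j\le i\le n$,
\begin{align}
P_{i+1,j+1}&=\la P_{i+1,j}-u_{i+1,j}P_{ij}\notag\\
&\equiv_j(\la-u_{i+1,j})P_{ij}+v_{ij}\,\la P_{i,j-1}\notag\\
&=(\la+v_{ij}-u_{i+1,j})P_{ij}+v_{ij}u_{i,j-1}P_{i-1,j-1}.
\end{align}

{\em Below the diagonal}, for $j<i$, the last term of (6) equals
$u_{ij}v_{i-1,j}P_{i-1,j-1}$ by (2). By (5) for the vertex $(i-1,j)$, this is
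congruent to $u_{ij}(P_{ij}-P_{i-1,j})$. Hence
\begin{align*}
P_{i+1,j+1}&\equiv_j(\la P_{ij}-u_{ij}P_{i-1,j})+(u_{ij}+v_{ij}-u_{i+1,j})P_{ij}\\
&=P_{i,j+1}+v_{i,j+1}P_{ij}+P_{ij}\,\p\calf/\p T_{ij}.
\end{align*}
By (4) the last term is $\equiv_{j+1}0$. This is (5) in column $j+1$, and so
(5) and (6) hold in all columns.

{\em On the diagonal}, for $i=j=k$, formula (6) reads
\[ P_{k+1,k+1}\equiv_k(\la+\p\calf/\p t_k)P_{kk}+q_kP_{k-1,k-1}. \]
Let $I_k$ be the class of $P_{kk}e^{\calf/\h}$ modulo sums of total
derivatives. The operators $\hat p_k$ and $q_k$ preserve total derivatives
and therefore act on such classes. In view of (4) we have shown that
\[ I_{k+1}=(\la+\hat p_k)I_k+q_kI_{k-1}. \]
This is the recurrence (1), so $I_k=\D_kI_0$. In particular
$\D_{n+1}I_0=\la^{n+1}I_0$, and integration over $\Gamma$ gives
$\D_{n+1}S_\Gamma=\la^{n+1}S_\Gamma$. $\square$

\medskip

The proof also computes the action of the smaller determinants. Expanding (3)
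we get the following

\medskip

{\bf Corollary.} {\em For $0\le k\le n+1$ we have
$\D_kS_\Gamma=\int_\Gamma P_{kk}\,e^{\calf/\h}\omega$, where}
\[ P_{kk}=\sum_{l=0}^k(-1)^l\la^{k-l}\sum_{k>j_1>\dots>j_l\ge0}
u_{k,j_1}u_{k-1,j_2}\cdots u_{k-l+1,j_l}. \]

{\em Remark.} The same proof gives the generalization to arbitrary eigenvalues
due to Joe and Kim \cite{JK}. Take $\mu_0,\dots,\mu_n\in\CC$, put
$\mu_{-1}=0$ and add $\sum_{j\le i}(\mu_{i-j}-\mu_{i-j-1})T_{ij}$ to $\calf$.
Replace $\la$ by $\la+\mu_{i-j-1}$ in (3). Then (6) holds with
$\la+\mu_{i-j}$ in place of $\la$, and the difference of the two constants is
exactly the new term in $\p\calf/\p T_{ij}$. Thus
$\D_{n+1}S_\Gamma=(\la+\mu_0)\cdots(\la+\mu_n)S_\Gamma$.

\bigskip

{\bf 3. The flag manifold.} Let $F$ be the manifold of complete flags in
$\CC^{n+1}$. It has dimension $N$. Let $p_k$ be the first Chern class of the
line bundle with fibers $\CC^{k+1}/\CC^k$. Then
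$H^*(F)=\CC[p_0,\dots,p_n]/(\sigma_1,\dots,\sigma_{n+1})$. The degree
$d=(d_1,\dots,d_n)$ of a curve consists of the values on it of the classes
$J_i=-p_0-\dots-p_{i-1}$, and all $d_i\ge0$. We write $a_1,\dots,a_n$ for the
unit degrees, $\lan\ ,\ \ran$ for the Poincar\'e pairing, $\circ$ for the
quantum product, and $pt$ for $\sum p_kt_k$.

We quote the general solution of the quantum differential equation (see
\cite{Ge} or \cite[Ch.~10]{CK}). Let $F_{2,d}$ be the space of rational stable
maps of degree $d$ with two marked points, $e_1,e_2$ the evaluation maps, and
$c$ the Chern class of the cotangent line at the first point. For
$A\in H^*(F)$ define the formal series $s_A$ by requiring that for all
$B\in H^*(F)$
\[ \lan s_A,B\ran=\lan e^{pt/\h}A,B\ran+\sum_{d\neq0}q^d
\int_{F_{2,d}}\frac{e_1^*(e^{pt/\h}A)\,e_2^*B}{\h-c}. \]
Then $\hat p_ks_A=p_k\circ s_A$ for all $k$.

The quantum cohomology $\mathcal D$-module is generated by the functions
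$S_A=\lan s_A,1\ran$. By the projection formula,
\[ S_A=\lan e^{pt/\h}s,A\ran,\qquad s=\sum_d s^{(d)}q^d,\qquad s^{(0)}=1, \]
with coefficients $s^{(d)}\in H^*(F)$ independent of $A$. We include Kim's
description of these functions, following his argument, so that the proof of
the mirror theorem is complete.

\medskip

{\bf Theorem 3} (\cite{K}). {\em The series $s$ converges for all $q$, and
$A\mapsto S_A$ is an isomorphism of $H^*(F)$ onto the space of solutions of
$D_0S=\dots=D_nS=0$.}

{\em Proof.} Each $q_l$ has complex degree 2, so $J_i\circ J_j-J_iJ_j$ is a
linear combination of the $q_l$. The coefficient of $q_l$ is
$\delta_{il}\delta_{jl}$ times the number of curves of degree $a_l$ through a
point. Along such a curve only the subspace $\CC^l$ varies, so this number is
1. Since $p_k=J_k-J_{k+1}$ with $J_0=J_{n+1}=0$, and $\sum p_k^2=0$, we get
$\sum p_k\circ p_k=2\sum q_l$. Now $\hat p_kS_A=\lan s_A,p_k\ran$ and
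$\hat p_k^2S_A=\lan s_A,p_k\circ p_k\ran$. Hence $HS_A=0$ for all $A$, that
is, $H(e^{pt/\h}s)=0$.

For any series $r=\sum r^{(d)}q^d$ with coefficients in $H^*(F)$, the equation
$H(e^{pt/\h}r)=0$ means
\[ \Bigl(\frac{\h^2}{2}\sum_k b_k^2+\h\sum_k b_kp_k\Bigr)r^{(d)}
=\sum_{i:\,d_i>0}r^{(d-a_i)}, \]
where $b_k=d_k-d_{k+1}$ and $d_0=d_{n+1}=0$. The $p_k$ are nilpotent, so for
$d\ne0$ the factor on the left has an inverse of norm $O(|d|^{-2})$. Thus $r$
is determined by $r^{(0)}$ and converges for all $q$. This applies to $s$. By
Theorem 1 it also applies to $r=e^{-pt/\h}D_m(e^{pt/\h}s)$, for which
$r^{(0)}=\sigma_{m+1}(p)=0$. Therefore $D_mS_A=0$.

Put $\rho=(0,2,\dots,2n)$. On the ray $t-y\rho$, $y\to+\infty$, all $q_i$
decay exponentially, so
\begin{equation}
S_A(t-y\rho)=\lan e^{p(t-y\rho)/\h},A\ran+o(1).
\end{equation}
The main term is a polynomial in $y$. If $S_A=0$, this polynomial vanishes
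for every $t$, and then $A=0$ because the $p_k$ generate $H^*(F)$. So the map
is injective, and it is onto by the dimension bound of Theorem 1. $\square$

\bigskip

{\bf 4. The mirror theorem.} Now fix $\h>0$.

\medskip

{\bf Theorem 4} (\cite{G}). {\em The integrals $S_\Gamma$ span exactly the
space of functions $S_A$, $A\in H^*(F)$.}

{\em Proof.} By Theorems 2 and 3 every integral is one of the $S_A$. For the
converse we construct a family of cycles $\Gamma_t$ defined for all
$t\in\CC^{n+1}$.

Given $x=(x_{ij})_{j<i}\in\RR^N$, put $x_{kk}=0$. Let $x_\alpha$ be the
increment of $x$ along the edge $\alpha$, and let $w=1+\max_\alpha x_\alpha$.
Adding increments along a directed path from $(0,0)$ through $(i,j)$ to
$(n,n)$, we find that $w\ge1$ and $0\le i+j-x_{ij}/w\le2n$. In particular
$|x_{ij}|\le 2nw$. Let $\tau:[0,2n]\to\CC$ be the piecewise linear
interpolation of the values $\tau(2k)=t_k$, and let $L$ be its Lipschitz
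constant. Parametrize $\Gamma_t$ by
\[ T_{ij}=x_{ij}+\tau(i+j-x_{ij}/w)+\pi\sqrt{-1}\,(i-j). \]
This map is Lipschitz in $x$, and $T_{kk}=t_k$.

The variable of the edge $\alpha$ equals $-e^{x_\alpha+\varepsilon}$, where
$|\varepsilon|\le L\eta/w$ and $\eta=w-x_\alpha>0$. For $w\ge2L$ it differs
from $-e^{x_\alpha}$ by at most
\[ e^{w-\eta}\,|\varepsilon|\,e^{|\varepsilon|}
\le e^w\,(L/w)\,\eta e^{-\eta/2}\le Le^w/w. \]
The largest $e^{x_\alpha}$ is $e^{w-1}$, so
$\operatorname{Re}\calf\le-e^w/3$ for large $w$. This bound is locally uniform
in $t$. It also survives small changes of the $T_{kk}$ with the cycle kept
fixed. Thus the $\Gamma_t$ form a flat family of cycles of rapid decay, and
$S(t)=\int_{\Gamma_t}e^{\calf/\h}\omega$ is an entire function. By Theorems 2
and 3, $S=S_U$ for some $U\in H^*(F)$.

For real $t$ the map $x\mapsto z=\operatorname{Re}T$ stays at a bounded
distance from the identity and so has degree one. Hence
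\[ S(t)=\int_{\RR^N}\exp\Bigl(-\frac1\h\sum_\alpha e^{z_\alpha}\Bigr)dz,
\qquad z_{kk}=t_k. \]
Take $t=-y\rho$ with $y>0$. On the cube $|z_{ij}+(i+j)y|\le y/2$ all the
$n(n+1)$ increments $z_\alpha$ are non-positive, so
$S(-y\rho)\ge e^{-n(n+1)/\h}y^N$. If the component of $U$ in $H^0(F)$ were
zero, (7) would give $S(-y\rho)=O(y^{N-1})$. Therefore $U$ is invertible in
$H^*(F)$.

For $\nu\in\ZZ^{n+1}$ the shift $t\mapsto t+2\pi\sqrt{-1}\,\nu$ does not
change $\calf$. So $S(t+2\pi\sqrt{-1}\,\nu)$ is again one of the integrals
$S_\Gamma(t)$. It equals $S_A(t)$ with $A=U\exp(2\pi\sqrt{-1}\,p\nu/\h)$.
These exponentials span a subalgebra of $H^*(F)$. It contains every $p_k$,
because the logarithm of a unipotent element is a polynomial in that element.
Hence the classes $A$ so obtained span $U\cdot H^*(F)=H^*(F)$. $\square$

\medskip

We close by relating these arguments to earlier work.

\medskip

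$1$) The proof of Theorem 2 in \cite{G} applies the whole operator $\D_{n+1}$
to $e^{\calf/\h}$. The result is the characteristic polynomial of a product of
two bidiagonal matrices. The factors are interchanged, the new determinant is
compared with the Toda operator of a smaller triangle, and induction on $n$
finishes the argument. Joe and Kim \cite{JK} take the same route. Gerasimov,
Kharchev, Lebedev and Oblezin \cite{GKLO} restate the inductive step as an
intertwining relation for an integral operator. They also give a proof by
Whittaker modules, and Rietsch \cite{R2} treats other groups in that way. For
the real cycle, Silantyev \cite{S} uses a gauge transformation of $2\times2$
Lax matrices together with the symmetry of the integral in the eigenvalues.
Belousov, Derkachov and Khoroshkin \cite{BDK} derive the intertwining relation
from an operator which exchanges two kinds of Lax matrices. In Section 2 the
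scalar computation (6) takes the place of these constructions. Below the
diagonal it propagates the rule (5), and on the diagonal it is the Toda
recurrence.

\medskip

$2$) The closest source of our argument is \cite{R}. Up to signs and indexing,
the coefficients of $P_{ij}$ are the polynomials $G^{(m,r)}_l$ by which
Rietsch maps the critical points of $\calf$ to the Peterson variety. The
classical version of (5), and of the formula for $\D_k$, in which one works at
critical points, should be credited to that paper. At critical points (3) and
(5) are also the Christoffel and Geronimus relations of the
quotient-difference algorithm (see \cite[\S3.1]{ADMV}), which are the scalar
counterpart of the bidiagonal factorization. What we add is the remark that,
when the computation is ordered by columns, each $\p\calf/\p T_{ij}$ occurs
with a coefficient independent of $T_{ij}$. Every error term is then a total
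derivative, and the classical computation proves the quantum theorem.

\medskip

$3$) The commutativity in Theorem 1 is deduced in \cite{G} from the
integrability of the classical lattice. Theorem 4 is obtained there from Morse
theory and a count of critical points. The idea of generating solutions from
the real cycle by monodromy is taken from Iritani's work on toric varieties
\cite{I}. For flag varieties Chow \cite{C2} expresses the integral over the
real cycle through the Gamma class, which is much more than the invertibility
of $U$ needed above. The mirror theorem for all $G/P$, as an isomorphism of
$\mathcal D$-modules, is proved in \cite{C1}.

\end{document}
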